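\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Cox}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathcal G_\theta}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title{A short proof of quasi-periodicity with unique invariant measure for probabilistic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jahnel and K\"ulske constructed an exponentially localized probabilistic cellular automaton on $\Z^3$ which has only one translation-invariant stationary measure, and yet acts as an irrational rotation on a circle of measures. We give a short proof of their theorem. The main step is uniqueness of the stationary measure. We obtain it from one application of Jensen's inequality to the hidden continuous spins, together with the fact that the arcs of a partition of the circle overlap their rotated copies.
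\end{abstract}

\section{Introduction}

A stochastic lattice dynamics is called ergodic if it has a single stationary measure and all initial distributions converge to it. It is natural to ask whether the second requirement follows from the first. For probabilistic cellular automata (PCA) it does not. Chassaing and Mairesse \cite{ChMa} found a one-dimensional example, with some deterministic transitions, which has one stationary measure and an orbit of period two. Orbits of period two also occur under non-degenerate updating in higher dimensions \cite{DaLoRo}. In the opposite direction, a finite-range PCA with positive rates and a stationary product measure is always ergodic \cite{MaTa}.

Maes and Shlosman \cite{MaSh} proposed a source of richer behavior, namely a dynamics which turns the ordered states of a spin system with a broken rotation symmetry. Jahnel and K\"ulske realized this mechanism with finitely many spin values, first in continuous time \cite{JaKu14} and then in discrete time \cite{JaKu15}. In discrete time the orbit can be quasi-periodic.

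The purpose of this note is to give a short proof of the main theorem of \cite{JaKu15}. We keep the updating rule of that paper and replace its analysis. No result of \cite{JaKu14,JaKu15} is used.

\subsection{Exponentially localized updating -- Main result}

Put $G=\Z^3$ and $\Omega=(\Z_q)^G$. Distances in $G$ are taken in the $\ell^1$-norm, so the bounds below also hold for the Euclidean and the maximum norm. For a Markov kernel $M$ on $\Omega$ we write $M_\s=M(\s,\cdot)$ and $M\nu=\int\nu(d\s)M_\s$. The following properties are those required in \cite{JaKu15}.

\begin{enumerate}
\item[(M1)] $M$ commutes with lattice translations and with the addition of the same $a\in\Z_q$ at all sites.

\item[(M2)] $M$ has \emph{uniformly non-null Bernoulli increments}. That is, $M_\s(\s+\{0,1\}^G)=1$, and there is $c>0$ with $M_\s(\{\eta:\eta_\La=\s_\La+n_\La\})\ge c^{|\La|}$ for all $\s$, finite $\La$ and $n_\La\in\{0,1\}^\La$.

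\item[(M3)] $M$ is \emph{exponentially local from the past} with exponent $\alpha_1$. That is, for some constant $K_1$,
\[
|M_\s(A)-M_{\tilde\s}(A)|\le K_1e^{-\alpha_1\operatorname{dist}(y,\La)}
\]
whenever $\s,\tilde\s$ differ only at $y$ and $A$ depends only on the finite set $\La$.

\item[(M4)] $M$ is \emph{uniformly spatially mixing in the future} with exponent $\alpha_2$. That is, for some constant $K_2$,
\[
|M_\s(A\mid B)-M_\s(A)|\le K_2\sum_{x\in\La,\ y\notin\De}e^{-\alpha_2|x-y|}
\]
whenever $\La\subset\De$ are finite, $A$ depends only on $\La$, $B$ depends only on $\De^c$, and $M_\s(B)>0$.
\end{enumerate}

We identify $\R^2$ with $\mathbb C$ and write $S^1=\R/2\pi\Z$ for the circle of angles.

\begin{thm}[Jahnel and K\"ulske]\label{main}
For all $\alpha_1,\alpha_2\in(0,\infty)$ there is $q_0$ such that the following holds for every $q\ge q_0$ and every $\tau\in(0,2\pi/q)$. There are a kernel $M$ satisfying {\rm(M1)--(M4)}, a set $\II=\{\nu_\ph:\ph\in S^1\}$ of translation-invariant probability measures on $\Omega$, and a quasilocal function $\psi:\Omega\to\mathbb C$, with these properties.
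\begin{enumerate}
\item $\nu_\ph(\psi)=e^{i\ph}$. Thus $\nu\mapsto\nu(\psi)$ is a bijection from $\II$ to the unit circle.
\item $M\nu_\ph=\nu_{\ph+\tau}$. Thus $M$ is conjugate on $\II$ to the rotation by $\tau$.
\item
\begin{enumerate}
\item If $\tau/2\pi$ is irrational, then $\nu^*=\frac1{2\pi}\int_0^{2\pi}\nu_\ph\,d\ph$ is the only translation-invariant stationary measure. Every orbit in $\II$ is dense in $\II$ and fails to converge to $\nu^*$, so the PCA is not ergodic.
\item If $\tau/2\pi$ is rational, there are uncountably many periodic orbits and uncountably many translation-invariant stationary measures.
\end{enumerate}
\end{enumerate}
\end{thm}

\subsection{Comparison with the earlier proof}

The proof in \cite{JaKu15} works mainly on the discrete spins. From \cite{EnKuOp,JaKu14} it imports a quasilocal specification for the discretized rotator model and a bijection between discrete and continuous extremal translation-invariant Gibbs measures. It then follows \cite{DaLoRo,Ku} in three stages. The loss of specific relative entropy is expressed through time-reversed kernels, using the Shannon--McMillan--Breiman theorem. A variational principle is proved conditionally on the future configuration. Finally, the discrete DLR equation is recovered from the reversed kernels by means of a second, finer discretization.

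None of these steps occurs here. We work on the continuous spins, where the interaction is between nearest neighbors and the time step is a symmetry.

Both proofs start from the same two classical facts on the rotator model, stated in Proposition \ref{xy}. The second of them is reproved in the appendix. Hence, apart from textbook facts on Gibbs measures, the only result taken on trust is the Fr\"ohlich--Simon--Spencer theorem on long-range order.

\subsection{Ideas of the proof}

A. Cut the circle into $q$ short arcs. Once the arc of every spin is prescribed, the rotator model has a unique Gibbs measure. This observation comes from \cite{KuOp,EnKuOp}. It gives a kernel $K$ which lifts discrete configurations to continuous ones, and the update of \cite{JaKu15} is to lift, rotate by $\tau$, and discretize again. One coupling lemma of Dobrushin type yields both the existence of $K$ and its locality.

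\medskip
B. Let $\nu$ be stationary and translation-invariant. Its lift is in equilibrium within each arc. The rotated lift has the same energy, entropy and discretization, so it should be in equilibrium within each arc too. By construction it is also in equilibrium within each rotated arc. The two families of arcs overlap, and so the rotated lift is a Gibbs measure.

\medskip
The reasoning in B belongs to the free-energy method of Holley \cite{Ho}, and it is related to the variational principle on the fibers of a factor map, for which see \cite{BaGoMaTa}. We need neither theory, because the required statement follows from the single estimate \eqref{jensen}. That estimate is a form of the entropy inequality familiar from hydrodynamic limits \cite{GuPaVa}. It is tested on disjoint blocks, as in the usual proof of the variational principle \cite[Section 15.4]{Ge}.

\section{Equilibrium model and updating rule}

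\subsection{The rotator model}

Let $X=(S^1)^G$, let $\FF_\La$ be the sigma-algebra of the spins in $\La$, and let $\lambda^\La$ be the uniform distribution on $(S^1)^\La$. The rotation $R_t$ adds $t$ to every spin. Maps act on measures by taking images. For finite $\La$, let $\partial\La$ be the set of nearest-neighbor edges with exactly one endpoint in $\La$, and put
\[
H_\La(\om)=-\beta\sum_{\{x,y\}\subset\La,\ x\sim y}\cos(\om_x-\om_y),
\qquad
W_\La(\om)=-\beta\sum_{\{x,y\}\in\partial\La}\cos(\om_x-\om_y).
\]
The kernel $\gamma_\La(\om,\cdot)$ keeps the spins outside $\La$ and resamples those in $\La$ with $\lambda^\La$-density proportional to $e^{-H_\La-W_\La}$. A \emph{Gibbs measure} is a probability measure invariant under all $\gamma_\La$. It suffices to check this for the single-site kernels $\gamma_x$ \cite[Theorem 1.33]{Ge}. We write $\GG$ for the set of translation-invariant Gibbs measures.

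\begin{prop}\label{xy}
\begin{enumerate}
\item[(a)] For all large $\beta$ there is $\mu_0\in\GG$, ergodic under translations, with $m:=\mu_0(e^{i\om_0})>0$.
\item[(b)] For all but countably many $\beta>0$, only one element of $\GG$ is invariant under all rotations.
\end{enumerate}
\end{prop}

Part (a) is the theorem of Fr\"ohlich, Simon and Spencer \cite{FrSiSp}; see also \cite[Chapter 20]{Ge}. One takes a suitable ergodic component of a state with long-range order and rotates it. Part (b) is contained in \cite{Pf,FrPf}, and the appendix gives a proof. From now on $\beta$ is fixed so that both parts hold.

\subsection{The lifting kernel}

Put $h=2\pi/q$ and $I_a=[ah,(a+1)h)$ for $a\in\Z_q$. The discretization $T:X\to\Omega$ records for each spin the arc $I_a$ which contains it. Define
\[
P_\La(\om,\cdot)=\gamma_\La(\om,\,\cdot\mid T=T\om).
\]
This kernel resamples the spins in $\La$ without letting them leave their arcs. Every Gibbs measure is $P_\La$-invariant, and so is $P_\De(\om,\cdot)$ when $\La\subset\De$.

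The logarithm of the single-site density is $6\beta$-Lipschitz, so the density varies by a factor of at most $e^{6\beta h}$ on an arc. With $\e=6\beta h$ it follows that
\begin{equation}\label{minor}
P_x(\om,\{\om':\om'_x\in J\})\ge(1-\e)\,|J|/h
\qquad\text{for Borel }J\subset I_{(T\om)_x},
\end{equation}
where $|J|$ is the length of $J$. Let $\alpha=\max(\alpha_1,\alpha_2)$, and choose $q_0\ge2$ so that for $q\ge q_0$
\[
\kappa:=6\e=72\pi\beta/q\le e^{-\alpha-1}.
\]
The next lemma is a special case of Dobrushin's comparison estimate \cite{Do}, with the usual coupling proof.

\begin{lem}\label{couple}
Let $\De$ be finite. Let $\rho,\rho'$ be probability measures on $X$ which are $P_x$-invariant for all $x\in\De$, and under which $(T\om)_\De$ almost surely takes one and the same value. Then, for finite $\La$ and $A\in\FF_\La$,
\[
|\rho(A)-\rho'(A)|\le\sum_{x\in\La}\kappa^{\operatorname{dist}(x,\De^c)}.
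\]
\end{lem}

\noindent\textbf{Proof: }
Write $d(x)=\operatorname{dist}(x,\De^c)$. Start from any coupling of $\rho$ and $\rho'$, and let $p_x$ denote the current probability that the two copies differ at $x$. Resampling a site $x\in\De$ in both copies with $P_x$ preserves the marginals. The two laws of the new spin coincide if the copies agree at the neighbors of $x$, and by \eqref{minor} they are always within total variation distance $\e$. So an optimal coupling of them achieves $p_x\le\e\sum_{y\sim x}p_y$.

In round $k=1,2,\dots$, resample in turn all sites with $d(x)\ge k$. Their neighbors satisfy $d(y)\ge k-1$. By induction, $p_x\le\kappa^{\min(k,d(x))}$ for all $x$ after round $k$. After finitely many rounds $p_x\le\kappa^{d(x)}$ everywhere, and a union bound over $\La$ finishes the proof.
\Cox

Apply the lemma to $P_{\De'}(\om,\cdot)$ and $P_{\De''}(\om',\cdot)$, where $T\om=T\om'$ and $\De',\De''\supset\De$. It shows that for each finite $\La$ the limit
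\begin{equation}\label{defK}
K_{T\om}(A):=\lim_{\De\uparrow G}P_\De(\om,A),\qquad A\in\FF_\La,
\end{equation}
exists uniformly in $\om$ and $A$, and depends on $\om$ only through $T\om$. By Kolmogorov's extension theorem this defines a kernel $K$ from $\Omega$ to $X$. It commutes with translations, and $K_{\s+1}=R_hK_\s$. The measure $K_\s$ is concentrated on $\{T=\s\}$. It is $P_\La$-invariant, because $P_\La$ maps bounded local functions to bounded local functions. Writing $K\nu=\int\nu(d\s)K_\s$, we have
\begin{equation}\label{lift}
TK\nu=\nu\quad\text{for every }\nu,
\qquad\qquad
KT\mu=\mu\quad\text{for every Gibbs measure }\mu.
\end{equation}
The second identity follows by integrating \eqref{defK} against $\mu$.

\subsection{The update and its action on ordered states}

Fix $\tau\in(0,h)$. The \emph{Sample-Rotate-Project} rule of \cite{JaKu15} is
\[
M_\s=TR_\tau K_\s .
\]

\begin{prop}\label{local}
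The kernel $M$ satisfies {\rm(M1)--(M4)}.
\end{prop}

\noindent\textbf{Proof: }
Property (M1) is inherited from $K$. The increment at $x$ is $1$ if $\om_x$ lies in the final segment of length $\tau$ of its arc, and $0$ otherwise. By \eqref{minor}, each case has conditional probability at least $c=(1-\e)\min(\tau,h-\tau)/h$ given all other spins. This proves (M2).

The map $TR_\tau$ acts site by site, so it suffices to prove (M3) and (M4) for $K$. If $\s,\tilde\s$ differ only at $y$, apply Lemma \ref{couple} to $K_\s$ and $K_{\tilde\s}$, and let $\De\uparrow G\setminus\{y\}$. For $A\in\FF_\La$ this gives
\[
|K_\s(A)-K_{\tilde\s}(A)|\le\sum_{x\in\La}\kappa^{|x-y|}\le e^{-\alpha\operatorname{dist}(y,\La)}\sum_{x\in G}e^{-|x|},
\]
which is (M3). If $B\in\FF_{\De^c}$, then $K_\s(\,\cdot\mid B)$ is still $P_x$-invariant for $x\in\De$. The lemma, applied to this measure and $K_\s$, gives (M4) with $K_2=1$.
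\Cox

Now define
\[
\mu_\ph=R_\ph\mu_0,\qquad \nu_\ph=T\mu_\ph,\qquad \psi(\s)=K_\s(e^{i\om_0})/m .
\]

\begin{prop}\label{rotate}
The function $\psi$ is quasilocal, $\nu_\ph(\psi)=e^{i\ph}$, and $M\nu_\ph=\nu_{\ph+\tau}$.
\end{prop}

\noindent\textbf{Proof: }
Quasilocality follows from Lemma \ref{couple} with $\La=\{0\}$. By \eqref{lift} we have $K\nu_\ph=\mu_\ph$. Hence $\nu_\ph(\psi)=\mu_\ph(e^{i\om_0})/m=e^{i\ph}$ and $M\nu_\ph=TR_\tau\mu_\ph=\nu_{\ph+\tau}$.
\Cox

\section{Jensen's inequality and overlapping arcs}

\begin{thm}\label{gibbs}
If $\nu$ is translation-invariant and $M\nu=\nu$, then $K\nu\in\GG$ and $R_\tau K\nu=K\nu$.
\end{thm}

\noindent\textbf{Proof: }
Put $\rho=K\nu$ and $\rho'=R_\tau\rho$. Both measures are translation-invariant, $\rho$ is invariant under all $P_\La$, and stationarity says that $T\rho'=T\rho=\nu$.

\medskip
\noindent\textbf{Step 1: }\emph{The measure $\rho'$ is $P_x$-invariant for every $x$.}

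Let $f$ be a bounded measurable real local function and put $g=f-P_0f$, so that $P_0g=0$. By translation invariance it suffices to show $\rho'(g)=0$. Choose a cube $C$ which contains the origin, its neighbors, and all sites on which $g$ depends. Let $\La$ be a cube tiled by $n^3$ translates $C+x$, $x\in S$, and let $g_x$ be the corresponding translates of $g$. For real $t$ with $|t|\,\|g\|_\infty<1$ define two functions on $(S^1)^\La$:
\[
F=\prod_{x\in S}(1+tg_x),
\qquad
w(\om)=\nu(\s_\La)\,\frac{e^{-H_\La(\om)}}{Z(\s_\La)}\quad\text{with }\s_\La=(T\om)_\La .
\]
Here $Z(\s_\La)$ is the integral of $e^{-H_\La}$ over the product of arcs prescribed by $\s_\La$, so $w$ is a probability density. We record three facts.

\begin{enumerate}
\item[(i)] The marginal of $\rho$ on $\La$ has a density bounded by $e^{2\beta|\partial\La|}w$. This holds because $\rho$ is $P_\La$-invariant, $T\rho=\nu$, and $|W_\La|\le\beta|\partial\La|$.

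\item[(ii)] $\int Fw\,d\lambda^\La=1$. Indeed, for $x\in S$ the neighbors of $x$ lie in $\La$, so $w\lambda^\La$ is $P_x$-invariant. Only the factor $1+tg_x$ of $F$ depends on $\om_x$, and $P_x(1+tg_x)=1$. The factors can therefore be removed one at a time.

\item[(iii)] $\rho'(\log w)=\rho(\log w)$, and both are finite. Indeed, $\log w$ is the sum of $-H_\La$, which is bounded and rotation-invariant, and a function of $(T\om)_\La$. The latter has the same law under $\rho$ and $\rho'$, and almost surely takes one of finitely many finite values.
\end{enumerate}

Using (iii), then Jensen's inequality, then (i), we obtain
\begin{equation}\label{jensen}
\begin{split}
\rho'(\log F)=\rho\Bigl(\log\frac{(Fw)\circ R_\tau}{w}\Bigr)
&\le\log\rho\Bigl(\frac{(Fw)\circ R_\tau}{w}\Bigr)\\
&\le2\beta|\partial\La|+\log\int(Fw)\circ R_\tau\,d\lambda^\La .
\end{split}
\end{equation}
The last integral equals $1$, by (ii) and the rotation invariance of $\lambda^\La$. The left side equals $n^3\rho'(\log(1+tg))$, while $|\partial\La|=O(n^2)$. Letting $n\to\infty$ gives $\rho'(\log(1+tg))\le0$ for all small $t$ of either sign. Equality holds at $t=0$, so the derivative there vanishes. That derivative is $\rho'(g)$.

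\medskip
\noindent\textbf{Step 2: }\emph{The measure $\rho'$ is a Gibbs measure and equals $\rho$.}

Fix $x$. Let $\pi$ be the conditional law of $\om_x$ under $\rho'$ given all other spins, and let $\gamma$ be the law of $\om_x$ under $\gamma_x$ with the same boundary condition. Step 1 says that $\pi=\sum_a\pi(I_a)\gamma(\,\cdot\mid I_a)$ almost surely. Thus the density $d\pi/d\gamma$ exists and is almost everywhere constant on each arc $I_a$.

On the other hand, $\rho$ is $P_x$-invariant, $\rho'=R_\tau\rho$, and $\gamma_x$ commutes with rotations. So the same density is also almost everywhere constant on each arc $I_a+\tau$. Since $0<\tau<h$, this arc meets both $I_a$ and $I_{a+1}$ in sets of positive length. All the constants therefore agree, and $\pi=\gamma$.

Hence $\rho'\in\GG$, and \eqref{lift} gives $\rho'=KT\rho'=K\nu=\rho$.
\Cox

\section{Stationary measures and orbits}

\noindent\textbf{Proof of Theorem \ref{main}: }
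Proposition \ref{local} gives (M1)--(M4), and Proposition \ref{rotate} gives parts 1 and 2.

Suppose that $\tau/2\pi$ is irrational. By part 2, $\nu^*$ is stationary. Let $\nu$ be any translation-invariant stationary measure. By Theorem \ref{gibbs}, $K\nu$ belongs to $\GG$ and is invariant under $R_\tau$. The multiples of $\tau$ are dense in $S^1$ and $t\mapsto R_tK\nu$ is weakly continuous, so $K\nu$ is invariant under all rotations. Proposition \ref{xy}(b) now gives $K\nu=\frac1{2\pi}\int_0^{2\pi}\mu_\ph\,d\ph$, and applying $T$ gives $\nu=\nu^*$.

The map $\ph\mapsto\nu_\ph$ is weakly continuous by dominated convergence, since the single-spin marginals of $\mu_0$ have no atoms. So every orbit in $\II$ is dense in $\II$. Moreover $|(M^n\nu_\ph)(\psi)|=1$ for all $n$, whereas $\nu^*(\psi)=0$. As $\psi$ is quasilocal, $M^n\nu_\ph$ does not converge to $\nu^*$.

Suppose that $\tau/2\pi$ is rational. Then $\II$ splits into uncountably many finite orbits, and the uniform mixture over each orbit is stationary. The measures $\nu_\ph$ are distinct, and they are ergodic under translations because they are factors of $\mu_0$. Hence they are mutually singular, and different orbits give different stationary measures.
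\Cox

\appendix
\section{The rotation-invariant Gibbs measure}

For completeness we prove Proposition \ref{xy}(b). The argument is a condensed version of a known one. It combines Ginibre's duplication of variables \cite{Gi} with the method of \cite{BrFoLa,MeMiPf,Pf}.

For finitely supported $k:G\to\Z$ write $\hat\rho(k)=\rho(e^{ik\cdot\om})$, and call $k$ \emph{neutral} if $\sum_xk_x=0$. Let $p^0$ be the density on $(S^1)^\La$ of $\gamma_\La(0,\cdot)$, the distribution with all boundary spins equal to $0$. Its Fourier coefficients $c_\La(k)$ are real and even in $k$.

\medskip
\noindent\textbf{Step 1: }\emph{A positive semidefinite matrix.}
Let $\rho$ be $\gamma_\La$-invariant, with density $p$ on $(S^1)^\La$. Then $(u,v)\mapsto p^0(u-v)p(u+v)$ is a positive semidefinite kernel. Indeed, for a fixed boundary condition the identity
\[
\cos(a-b)+\cos(a+b-2s)=2\cos(a-s)\cos(b-s)
\]
writes the contribution of each edge to the exponent as $2\beta f(u)f(v)$ with $f$ real. Exponentials, products and mixtures preserve positive semidefiniteness.

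Now integrate this kernel against $e^{ik\cdot u-il\cdot v}$, and note that $(u,v)\mapsto(u-v,u+v)$ preserves Haar measure. We find that
\[
\Gamma(k,l)=c_\La\Bigl(\frac{k+l}2\Bigr)\,\hat\rho\Bigl(\frac{k-l}2\Bigr)
\]
is a positive semidefinite matrix when $k,l$ range over any residue class modulo $2$ in $\Z^\La$. The minor with indices $\pm k$ gives $|\hat\rho(k)|\le c_\La(k)$.

Taking $\rho=\gamma_\De(0,\cdot)$ with $\De\supset\La$ shows that $c_\La(k)$ decreases, as $\La\uparrow G$, to a translation-invariant limit $c(k)$. Thus $\gamma_\La(0,\cdot)$ converges weakly to an element of $\GG$ with coefficients $c(k)$. For any Gibbs measure $\rho$ we may now replace $c_\La$ by $c$ in $\Gamma$, and $|\hat\rho|\le c$.

\medskip
\noindent\textbf{Step 2: }\emph{$c(k)>0$ for neutral $k$.}
Let $V$ be a cube containing the support of $k$. For $\La\supset V$ write $p^0=w_1w_2$ with $w_1=e^{-H_V}$. All Fourier coefficients of $e^{\beta\cos}$ are positive, so those of $w_1$ and $w_2$ are nonnegative. Moreover $\hat w_1(k)>0$, because $k$ is an integer combination of vectors $\delta_x-\delta_y$ with $x\sim y$ in $V$. Therefore
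\[
c_\La(k)\ge\hat w_1(k)\int w_2\,d\lambda^\La\ge\hat w_1(k)/\max w_1 ,
\]
and this positive bound does not depend on $\La$.

\medskip
\noindent\textbf{Step 3: }\emph{Uniqueness.}
The pressure is convex in $\beta$, hence differentiable outside a countable set. At a point of differentiability all elements of $\GG$ have the same energy per site \cite[Chapter 16]{Ge}. Fix such a $\beta$ and let $\rho\in\GG$. Equality of the energies and the bound $|\hat\rho|\le c$ force $\hat\rho(k)=c(k)$ for all $k=\delta_x-\delta_y$ with $x\sim y$.

For such $k$ the four entries $\Gamma(\pm k,\pm k)$ are equal. Since $\Gamma$ is positive semidefinite, its rows $k$ and $-k$ coincide. In column $-k-2l$ this reads
\[
c(l)\,\hat\rho(k+l)=c(k+l)\,\hat\rho(l).
\]
Starting from $l=0$ and using Step 2, induction gives $\hat\rho(l)=c(l)$ for every neutral $l$. If $\rho$ is rotation-invariant, its other Fourier coefficients vanish, so $\rho$ is uniquely determined. Such a measure exists, by averaging over rotations.
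\Cox

\begin{thebibliography}{99}
\small

\bibitem{BaGoMaTa} S. Barbieri, R. G\'omez, B. Marcus and S. Taati, Equivalence of relative Gibbs and relative equilibrium measures for actions of countable amenable groups, arXiv:1809.00078.

\bibitem{BrFoLa} J. Bricmont, J.R. Fontaine and L.J. Landau, On the uniqueness of the equilibrium state for plane rotators, Comm. Math. Phys. 56 (1977), 281--296.

\bibitem{ChMa} P. Chassaing and J. Mairesse, A non-ergodic probabilistic cellular automaton with a unique invariant measure, Stochastic Process. Appl. 121 (2011), 2474--2487.

\bibitem{DaLoRo} P. Dai Pra, P.-Y. Louis and S. R\oe lly, Stationary measures and phase transition for a class of probabilistic cellular automata, ESAIM Probab. Stat. 6 (2002), 89--104.

\bibitem{Do} R.L. Dobrushin, Prescribing a system of random variables by conditional distributions, Theory Probab. Appl. 15 (1970), 458--486.

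\bibitem{EnKuOp} A.C.D. van Enter, C. K\"ulske and A.A. Opoku, Discrete approximations to vector spin models, J. Phys. A 44 (2011), 475002.

\bibitem{FrPf} J. Fr\"ohlich and C.-E. Pfister, Spin waves, vortices, and the structure of equilibrium states in the classical XY model, Comm. Math. Phys. 89 (1983), 303--327.

\bibitem{FrSiSp} J. Fr\"ohlich, B. Simon and T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, Comm. Math. Phys. 50 (1976), 79--95.

\bibitem{Ge} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd edition, de Gruyter, 2011.

\bibitem{Gi} J. Ginibre, General formulation of Griffiths' inequalities, Comm. Math. Phys. 16 (1970), 310--328.

\bibitem{GuPaVa} M.Z. Guo, G.C. Papanicolaou and S.R.S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, Comm. Math. Phys. 118 (1988), 31--59.

\bibitem{Ho} R. Holley, Free energy in a Markovian model of a lattice spin system, Comm. Math. Phys. 23 (1971), 87--99.

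\bibitem{JaKu14} B. Jahnel and C. K\"ulske, A class of nonergodic interacting particle systems with unique invariant measure, Ann. Appl. Probab. 24 (2014), 2595--2643.

\bibitem{JaKu15} B. Jahnel and C. K\"ulske, A class of non-ergodic probabilistic cellular automata with unique invariant measure and quasi-periodic orbit, arXiv:1404.3314.

\bibitem{KuOp} C. K\"ulske and A.A. Opoku, The posterior metric and the goodness of Gibbsianness for transforms of Gibbs measures, Electron. J. Probab. 13 (2008), 1307--1344.

\bibitem{Ku} H. K\"unsch, Time reversal and stationary Gibbs measures, Stochastic Process. Appl. 17 (1984), 159--166.

\bibitem{MaSh} C. Maes and S. Shlosman, Rotating states in driven clock- and XY-models, J. Stat. Phys. 144 (2011), 1238--1246.

\bibitem{MaTa} I. Marcovici and S. Taati, Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful, arXiv:2605.16904.

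\bibitem{MeMiPf} A. Messager, S. Miracle-Sol\'e and C.-E. Pfister, Correlation inequalities and uniqueness of the equilibrium state for the plane rotator ferromagnetic model, Comm. Math. Phys. 58 (1978), 19--29.

\bibitem{Pf} C.-E. Pfister, Translation invariant equilibrium states of ferromagnetic abelian lattice systems, Comm. Math. Phys. 86 (1982), 375--390.

\end{thebibliography}
\end{document}
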